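\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ones}{\mathbf{1}}

\title{What one count law of a finite Markov chain determines:\\ the sharp number of visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

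\begin{abstract}
How long must a Markov chain on $d$ states run before the law of its visit counts, at that single
length, reveals everything that counts can reveal? Pemmasani showed that the count laws at all
lengths together determine an irreducible chain up to explicit reversals, and asked how many visits
one stationary law needs in order to fix the principal minors. For chains with positive diagonal
and $d\ge6$ the answer is exactly $d$. The stationary law at any one length $N\ge d$ determines the
laws at all lengths, and the law at length $d-1$ can miss a principal minor. From an arbitrary
unknown start the answer is exactly $d+1$, for $d\ge25$. If zeros are allowed on the diagonal, then
$24d^4$ visits determine the principal minors, and for aperiodic chains they determine all the
count laws. For that last conclusion a number of visits of order $d^2$ can be necessary.
\end{abstract}

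\section{Introduction}\label{sec:intro}

Suppose that a Markov chain $X_1,X_2,\dots$ on $[d]=\{1,\dots,d\}$, $d\ge2$, is stopped after $N$
visits, and that we know only the law of the vector $n(N)$ of the counts
$n_i(N)=\#\{t\le N:X_t=i\}$. How much of the transition matrix $P$ can be recovered? We write
$P=I+hQ$, with $Q$ a generator and $h>0$ fixed, and we call $P$ \emph{lazy} if its diagonal entries
are positive, however small. If $q_{\max}$ is the largest exit rate of $Q$, then the admissible
steps are $0<h\le1/q_{\max}$, and all of them but the endpoint give a lazy chain.

Pemmasani~\cite{pem} solved the problem when the laws are known at all lengths. Let $Q$ be
irreducible with stationary law $\pi$, and let $\mu$ be a start. A set $B$ with $2\le|B|\le d-1$ is
a \emph{renewal block} if $Q[B,B^c]$ has equal rows, while $\mu_B$ and the rows of $Q[B^c,B]$ are
multiples of one probability vector, the entry law. For $\mu=\pi$ these sets are called
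\emph{memoryless blocks}. To \emph{reverse} a set is to replace $q_{ij}$ by $\pi_jq_{ji}/\pi_i$ for
all $i,j$ in it, so that reversing $[d]$ gives the time reversal $Q^*$. A \emph{lumped reversal}
first collapses some disjoint renewal blocks to points. In the collapsed chain it then reverses a
memoryless block or the whole space, provided that the start is a multiple of the stationary law on
that set. Finally it restores the collapsed blocks, with their interiors and entry laws.

\begin{known}[{Pemmasani~\cite[Theorems 1 and 2, Lemma 4.1]{pem}}]\label{thm:pem}
Let $P=I+hQ$ and $P'=I+hQ'$ be transition matrices with starts $\mu$ and $\mu'$, and let $P$ be
irreducible. The laws of $n(N)$ agree for all $N\ge1$ if and only if $\mu'=\mu$ and finitely many
lumped reversals lead from $Q$ to $Q'$. For $\mu=\pi$ the generators obtained in this way are those
reached from $Q$ or $Q^*$ by reversing memoryless blocks.
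\end{known}

In continuous time, one time suffices for the same conclusion~\cite[Theorem~2]{pem}. The proof
uses the transcendence of the exponential function, which does not help for counts, whose
generating function at one length is a polynomial. The open question of~\cite[Section~5]{pem} asks
for the number of visits after which a single stationary count law fixes the principal minors. We
find this number for lazy chains with $d\ge6$, and we show that it already gives the whole
conclusion of Theorem~\ref{thm:pem}. Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Chains & Start & Suffices & Can fail & Source\\
\hline
lazy & stationary & any $N\ge\max(d,6)$ & $N=d-1$ & Thm.~\ref{thm:intro-stat}\\
lazy & any & any $N\ge\max(d+1,26)$ & $N=d$ & Thm.~\ref{thm:intro-start}\\
aperiodic & stationary & any $N\ge24d^4$ & $N=2d-1$ & Thm.~\ref{thm:intro-zero}\\
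aperiodic & any & any $N\ge24d^4$ & $N=d^2-3d+3$ & Thm.~\ref{thm:intro-zero}\\
\hline
\end{tabular}
\caption{When the law of $n(N)$ determines all count laws of an irreducible chain on $d\ge6$ states.}
\label{tab}
\end{table}

\subsection{The stationary fiber from one law}

\begin{introtheorem}[$d$ visits from the stationary start]\label{thm:intro-stat}
Let $P=I+hQ$ and $P'=I+hQ'$ be irreducible transition matrices on $[d]$ with their stationary
starts.
\begin{enumerate}[(a)]
\item Let $P$ be lazy, and fix one $N\ge\max(d,6)$. The two laws of $n(N)$ agree if and only if
$Q'$ is reached from $Q$ or $Q^*$ by reversing memoryless blocks. In that case the count laws agree
at every length, and $P$ and $P'$ have the same principal minors.
\item For every $d\ge6$ there are $P$ and $P'$ with positive entries, the same law of $n(d-1)$ and
different principal minors. For $d\ge7$ there is such a pair at each length $N<d$.
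\end{enumerate}
\end{introtheorem}

This follows from Theorem~\ref{thm:stat}, Proposition~\ref{prop:sharp} and Theorem~\ref{thm:pem}.
The principal minors of $P$ and those of $-Q$ determine each other. In particular the $2^k$
generators counted in~\cite[Theorem~1]{pem} are already singled out by the law of $n(d)$, and for
generic rates this law leaves only $Q$ and $Q^*$.

The proof is an induction over sets of states. On a minimal set $S$ where the chains can be told
apart, they differ by two numbers, the total weights of the Hamiltonian paths and of the
Hamiltonian cycles of $S$. At length $|S|+1$ these two differences can cancel, and this gives (b).
At greater lengths a cancellation forces the pairs of opposite entries onto a hyperbola, and we
show that such matrices are too rigid to allow it (Proposition~\ref{prop:rigid}). Stationarity
takes care of the sets with $d-1$ and $d$ states.

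\subsection{One law and every start}

\begin{introtheorem}[$d+1$ visits from every start]\label{thm:intro-start}
Let $P=I+hQ$ and $P'=I+hQ'$ be lazy transition matrices on $[d]$ with any starts $\mu$ and $\mu'$,
and let $P$ be irreducible.
\begin{enumerate}[(a)]
\item Fix one $N\ge\max(d+1,26)$. The two laws of $n(N)$ agree if and only if $\mu'=\mu$ and
finitely many lumped reversals lead from $Q$ to $Q'$. In that case the count laws agree at every
length, and $P$ and $P'$ have the same principal minors.
\item For every $d\ge2$ there are two such chains with different principal minors and the same law
of $n(N)$ for all $N\le d$.
\end{enumerate}
\end{introtheorem}

This follows from Theorem~\ref{thm:start}, Example~\ref{ex:bd} and Theorem~\ref{thm:pem}. The start
may have zeros, and it is recovered from the law.

\subsection{Zeros on the diagonal}

At the endpoint $h=1/q_{\max}$ neither threshold is enough to determine all the count laws, but a
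polynomial bound remains.

\begin{introtheorem}[all irreducible chains]\label{thm:intro-zero}
Let $P$ and $P'$ be irreducible transition matrices on $[d]$ with any starts.
\begin{enumerate}[(a)]
\item If the laws of $n(N)$ agree for one $N\ge24d^4$, then $P$ and $P'$ have the same principal
minors, and the count laws agree at every length congruent to $N$ modulo the period of $P$.
\item For $d\ge5$ there are aperiodic $P$ and $P'$ whose stationary count laws agree at length
$2d-1$ but not at length $2$. From a suitable common start their laws agree at length $d^2-3d+3$
but not at length $2$.
\end{enumerate}
\end{introtheorem}

This is Theorem~\ref{thm:zero} and Example~\ref{ex:wielandt}. So for aperiodic chains one length
again suffices in Theorem~\ref{thm:pem}. We do not know the sharp threshold in this class.

\subsection{Related work}

Generating functions for the counts of a chain are classical, see Good~\cite{good}, and for two
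states the law can be written down by counting runs, as in Gabriel~\cite{gabriel}. Irving and
Omar~\cite{io} use the same multivariate series of walks to study Hamiltonian paths in digraphs.
Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{admop} treat a deterministic relative of our
problem, in which a string is recovered from the compositions of its substrings of all lengths.

We use the description of irreducible matrices with equal principal minors by Chatterjee, Ghosh,
Gurjar and Raj~\cite{cggr}, which builds on Loewy~\cite{loewy} and Al Ahmadieh~\cite{ahm}. Aravind
et al.~\cite{acggrs} show that for dense matrices with a rank-one extension property the minors of
order at most $4$ determine the others. These works start from the minors, whereas here the task is
to extract the minors from one count law. The Wronskian argument of Section~\ref{sec:zero} is the
method of Voloch~\cite{voloch} and of Brownawell and Masser~\cite{bm} for vanishing sums in
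function fields, whose bounds Fuchs and Peth\H{o}~\cite{fp} applied to linear recurrences.

Section~\ref{sec:setting} fixes notation, Section~\ref{sec:rigid} proves the rigidity statement,
and Section~\ref{sec:face} carries out the induction. Section~\ref{sec:thresholds} deduces
Theorems~\ref{thm:intro-stat} and~\ref{thm:intro-start}, and Section~\ref{sec:zero} proves
Theorem~\ref{thm:intro-zero}.

\section{Setting}\label{sec:setting}

\emph{Weighted chains.} A weighted chain on a finite set $V$ is a pair $(P,\mu)$ of a nonnegative
matrix and a nonnegative row vector, with no normalization. It is lazy if all $p_{ii}>0$. The word
$x_1\cdots x_N$ has weight $\mu_{x_1}p_{x_1x_2}\cdots p_{x_{N-1}x_N}$, and it is \emph{positive} if
its weight is. A state is \emph{accessible} if it occurs in a positive word. With $Z=\diag z$ put
\[
 G_N(z)=\mu Z(PZ)^{N-1}\ones,\qquad F(z)=\sum_{N\ge1}G_N(z)=\mu Z(I-PZ)^{-1}\ones .
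\]
So $G_N$ is the sum of the monomials $z_{x_1}\cdots z_{x_N}$ with their weights, and for a Markov
chain it is the generating function of $n(N)$. We always compare two weighted chains on the same
set. A prime marks the objects of the second, and $\Delta X=X'-X$. We write $J$ for the matrix of
ones and $z^A=\prod_{i\in A}z_i$.

\emph{Faces.} A face is a nonempty set $S\subseteq V$. The series $F_S$ of $(P_S,\mu_S)$ arises
from $F$ by putting $z_i=0$ off $S$, so an identity $G_N=G'_N$ passes to every face. We call $S$
\emph{matched} if $F_S=F'_S$.

\emph{Rescaling.} Let $c$, $c_0$ and $(e_j)_{j\in V}$ be positive. Replacing $p_{ij}$ by
$cp_{ij}e_j$ and $\mu_j$ by $c_0\mu_je_j$ multiplies each coefficient of $F$ by a positive number
that depends only on the monomial. Doing this to both chains preserves every equality between
their coefficients.

\emph{Paths and cycles.} The \emph{path weight} $a(A)$ of a face $A$ is the coefficient of $z^A$ in
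$F$. Its \emph{cycle weight} $b(A)$ is the sum of $\prod_{i\in A}p_{i\sigma(i)}$ over the cyclic
permutations $\sigma$ of $A$. Thus $a(\{i\})=\mu_i$ and $b(\{i\})=p_{ii}$. Put
$D_S=\det(I-P_SZ_S)$, $D_\emptyset=1$ and $D=D_V$. Expanding the determinant and its cofactors over
permutations gives
\begin{equation}\label{eq:expand}
 D=\sum_{\{A_1,\dots,A_k\}}\ \prod_{l=1}^k\bigl(-b(A_l)z^{A_l}\bigr),\qquad
 \cN:=FD=\sum_{A\ne\emptyset}a(A)\,z^AD_{V\setminus A},
\end{equation}
where the first sum is over the families of disjoint faces. So $D$ and $\cN$ are multiaffine, and
the cycle weights and the principal minors determine each other, for any real matrix. If
$\mu=\ones^\top$, the formula for a rank-one update gives
\begin{equation}\label{eq:shift}
 \det\bigl(I-(P+\tau J)Z\bigr)=D-\tau\cN .
\end{equation}

\begin{lemma}[the difference formula]\label{lem:diff}
Let two weighted chains on $S$ have the same path and cycle weights on all proper faces, and put
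$\alpha=\Delta a(S)$ and $\beta=\Delta b(S)$. Then
\begin{equation}\label{eq:diff}
 \Delta\cN=\alpha z^S,\qquad\Delta D=-\beta z^S,\qquad\Delta F=z^S\,\frac{\alpha+\beta F'}{D}.
\end{equation}
If moreover the chains are lazy, $|S|\ge2$, and $G_N=G'_N$ with $m=N-|S|\ge1$, then
\begin{equation}\label{eq:linear}
 \alpha p_{ii}+m\beta\mu_i=0\qquad\text{for all }i\in S .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow from~\eqref{eq:expand}. They give
$F'D=\cN'+\beta z^SF'=FD+z^S(\alpha+\beta F')$. On the face $\{i\}$ we have $D=1-p_{ii}z_i$ and
$F'=\mu_iz_i/D$ when $|S|\ge2$. So the coefficient of $z^Sz_i^m$ in $\Delta F$ is
$p_{ii}^{m-1}(\alpha p_{ii}+m\beta\mu_i)$.
\end{proof}

\begin{lemma}[paths determine cycles]\label{lem:cycles}
Let two lazy weighted chains on $S$ have the same path weights on all faces, and let $G_N=G'_N$ for
some $N>|S|$. Then they have the same accessible states, $b(T)=b'(T)$ for every face $T$ of
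accessible states, and $F=F'$.
\end{lemma}

\begin{proof}
A state is accessible exactly when it lies in a face of positive path weight, which proves the
first claim. Deleting the other states changes neither $F$ nor $F'$, so the third claim follows
from the second and~\eqref{eq:expand}.

Let $T$ be a minimal face of accessible states with $\beta=\Delta b(T)\ne0$. Take a shortest
positive word $v_1\cdots v_ri$ of the first chain that ends in $T$, where $r\ge0$, and restrict both
chains to $T\cup\{v_1,\dots,v_r\}$. For $j\le r$, the $j$th letter of a positive word of the first
chain lies in $\{v_1,\dots,v_j\}$, since otherwise there is a shortcut to $T$. So
$\{v_1,\dots,v_j\}$ is the only face of size $j$ with positive path weight, and this holds for both
chains. It follows that in either chain a positive word that uses each $v_j$ exactly once begins
with $v_1\cdots v_r$.

Hence the coefficient of $z_{v_1}\cdots z_{v_r}$ in $F$ is, apart from its constant term, the series
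of $(P_T,\nu)$, where $\nu_j=a(\{v_1,\dots,v_r,j\})$. In $F'$ it is the series of $(P'_T,\nu)$. These
two weighted chains have the same path weights, the same cycle weights on proper faces, and the
same part of degree $N-r$. Put $m=N-r-|T|\ge1$. By~\eqref{eq:diff} with $\alpha=0$, their
coefficients of $z^Tz_i^m$ differ by $\beta$ times the coefficient of $z_i^m$ in
$\nu_iz_i/((1-p_{ii}z_i)(1-p'_{ii}z_i))$. That coefficient is positive, a contradiction.
\end{proof}

In particular, on a matched face the two lazy chains have the same diagonal entries at the states
that are accessible within that face.

\section{Harmonic matrices and their principal minors}\label{sec:rigid}

Call a nonnegative matrix $K$ on $S$ \emph{harmonic} if $k_{ij}+k_{ji}=2k_{ij}k_{ji}$ for all
$i\ne j$. So two opposite entries both vanish or have harmonic mean $1$.

\begin{proposition}[rigidity]\label{prop:rigid}
Let $K$ and $K'$ be harmonic. If $K+\tau J$ and $K'+\tau J$ have the same principal minors for one
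$\tau>0$, then $(K,\ones^\top)$ and $(K',\ones^\top)$ have the same series $F$.
\end{proposition}

A \emph{cut} of a matrix is a partition $X\cup Y$ of its indices with $|X|,|Y|\ge2$ for which both
off-diagonal blocks have rank at most $1$. The \emph{cut-transpose} is the operation
\begin{equation}\label{eq:ct}
 \begin{pmatrix}L_X&pq^\top\\uv^\top&L_Y\end{pmatrix}\longmapsto
 \begin{pmatrix}L_X&pu^\top\\qv^\top&L_Y^\top\end{pmatrix}.
\end{equation}
Another choice of the factors changes the result by a diagonal similarity. Conjugating the input by
a diagonal matrix $\diag(E_X,E_Y)$ conjugates the result by $\diag(E_X,E_Y^{-1})$.

\begin{known}[{Chatterjee, Ghosh, Gurjar and Raj~\cite[Theorem 1.1]{cggr}}]\label{thm:cggr}
Two irreducible matrices $L$ and $L'$ over a field have the same principal minors if and only if a
finite sequence of cut-transposes takes $L$ to a matrix diagonally similar to $L'$ or to $L'^\top$.
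\end{known}

A \emph{module} of $K$ is a set $B\subseteq S$ such that, for each $y\notin B$, the entries $k_{iy}$
and $k_{yi}$ do not depend on $i\in B$. The set $S$ is a module. \emph{Flipping} a module $B$ means
transposing the block $K_B$. A flip preserves the series of $(K,\ones^\top)$. Indeed, reading each
maximal run of letters from $B$ backwards is a bijection of words that keeps the counts and carries
the old weights to the new ones.

\emph{What is borrowed.} The plan of applying Theorem~\ref{thm:cggr} after identifying all cuts is
that of~\cite{pem}, where a border added to the matrix forces the cuts to be blocks. Here there is
no border, and the next lemma takes its place. For generalized tournament matrices, a description
of equal principal minors by flips is due to Boussa\"iri, Cha\"icha\^a, Chergui and
Lakhlifi~\cite{bccl}.

Put $\theta=\tau+\frac12$. The harmonic relation reads $(k_{ij}-\frac12)(k_{ji}-\frac12)=\frac14$.
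So the \emph{labels} $\gamma_{ij}=(l_{ij},l_{ji})$, $i\ne j$, of $L=K+\tau J$ lie in
\[
 \Gamma=\{(\tau,\tau)\}\cup\Gamma_0,\qquad
 \Gamma_0=\{(x,y):x,y>\theta,\ (x-\theta)(y-\theta)=\tfrac14\}.
\]
We multiply labels coordinatewise.

\begin{lemma}[unique products]\label{lem:sidon}
If $\gamma_1\gamma_2=\gamma_3\gamma_4$ with all $\gamma_l\in\Gamma$, then
$\gamma_1\in\{\gamma_3,\gamma_4\}$.
\end{lemma}

\begin{proof}
If a factor occurs on both sides, cancel it and the claim follows. Suppose that none does. If
$(\tau,\tau)$ occurs on one side, then both factors on the other side lie in $\Gamma_0$. So both
coordinates of the remaining factor exceed $\theta^2/\tau>\theta+\frac12$, which is impossible in
$\Gamma$. Hence all $\gamma_l=(x_l,y_l)$ lie in $\Gamma_0$. With $\kappa=\theta^2-\frac14$ we have
$y_l=(\theta x_l-\kappa)/(x_l-\theta)$, and therefore
\[
 4\,(y_1y_2-\kappa)(x_1-\theta)(x_2-\theta)=x_1x_2-\kappa>0 .
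\]
So $\gamma_1\gamma_2$ determines $x_1x_2$ and $(x_1-\theta)(x_2-\theta)$, and with them
$\{x_1,x_2\}$ and $\{\gamma_1,\gamma_2\}$. The two sides then have the same factors, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $L=K+\tau J$ and $L'=K'+\tau J$. Adding $\tau J$ keeps the modules and commutes with flips, so
it suffices to pass from $L$ to $L'$ by flips. Flips keep the labels in $\Gamma$.

\emph{Step 1, the cuts.} Let $X\cup Y$ be a cut of a matrix with labels in $\Gamma$. Its
off-diagonal blocks are positive of rank one, so $\gamma_{ij}=f_ig_j$ for $i\in X$ and $j\in Y$,
with $f_i,g_j\in(0,\infty)^2$. If $f_i\ne f_k$ and $g_j\ne g_l$, then
$\gamma_{ij}\gamma_{kl}=\gamma_{il}\gamma_{kj}$ contradicts Lemma~\ref{lem:sidon}. So $f$ or $g$ is
constant, that is, $X$ or $Y$ is a module. If $Y$ is a module, take $q=u=\ones$ in~\eqref{eq:ct},
and the cut-transpose is the flip of $Y$. If $X$ is a module, take $p=v=\ones$, and it is the flip
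of $X$ followed by that of $S$. By Theorem~\ref{thm:cggr} and the remarks before it, $L'=E^{-1}ME$
for a real diagonal matrix $E=\diag e$ and a matrix $M$ obtained from $L$ by flips.

\emph{Step 2, the similarity.} For $i\ne j$ we have $l'_{ij}l'_{ji}=m_{ij}m_{ji}$. By
Lemma~\ref{lem:sidon}, applied to the products $\gamma_{ij}\gamma_{ji}$ of $L'$ and of $M$, the label
$(l'_{ij},l'_{ji})$ is $(m_{ij},m_{ji})$ or $(m_{ji},m_{ij})$. Since $l'_{ij}=m_{ij}e_j/e_i$, it is
the first if $e_i=e_j$. Otherwise it is the second, and $m_{ji}/m_{ij}=e_j/e_i\ne1$. The curve
$\Gamma_0$ is decreasing, so this ratio determines the label. Hence the level sets of $e$ are
modules of $M$, and flipping each of them and then $S$ gives $L'$.
\end{proof}

\section{One count law on a face}\label{sec:face}

\begin{theorem}[two spare visits]\label{thm:local}
Let two lazy weighted chains have the same start $\mu$, and let $G_N=G'_N$. Suppose that $N\ge26$,
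or that $N\ge6$ and all $\mu_i>0$. Then every face with at most $N-2$ states is matched.
\end{theorem}

The constants come only from the faces with two states, which we treat first.

\subsection{Two states}

\begin{lemma}[a positive start]\label{lem:two-pos}
If two lazy weighted chains on $\{1,2\}$ have the same positive start and $G_N=G'_N$ for some
$N\ge6$, then $F=F'$.
\end{lemma}

\begin{proof}
The coefficients $\mu_ip_{ii}^{N-1}$ of $z_i^N$ show that the diagonals agree, so
Lemma~\ref{lem:diff} applies. Suppose that $F\ne F'$. By~\eqref{eq:linear}, $\beta\ne0$ and
$p_{11}/\mu_1=p_{22}/\mu_2$. Rescale so that $\mu_i=p_{ii}=1$, and put $s=p_{12}+p_{21}$ and
$p=p_{12}p_{21}$. Then $p\ne p'$. Sorting the words by their numbers of runs, we find that the
coefficient of $z_1^{N-j}z_2^j$, for $0<j<N$, is
\[
 \sum_{r\ge0}\binom{j-1}r\binom{N-j-1}r\psi_r,\qquad
 \psi_r=p^r\Bigl(s+\frac{N-2-2r}{r+1}\,p\Bigr).
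\]
Since $N\ge6$, the cases $j=1,2,3$ show that $\psi_0,\psi_1,\psi_2$ are the same for both chains.
For $r\ge1$ we have $\psi_r=\int_0^prt^{r-1}(\psi_0-Nt)\,dt$. So $\psi_0-Nt$ is orthogonal to $1$
and $t$ on the interval between $p$ and $p'$. It is then orthogonal to itself, which is absurd.
\end{proof}

\begin{lemma}[any start]\label{lem:two-any}
Let two lazy weighted chains on $\{1,2\}$ have $\mu_1>0$, $p_{11}=p'_{11}$ and $G_N=G'_N$ for some
$N\ge26$. Then $F$ and $F'$ agree in all terms divisible by $z_1$. If $p_{12}+p'_{12}>0$, then also
$p_{22}=p'_{22}$.
\end{lemma}

\begin{proof}
The coefficient of $z_1^N$ gives $\mu_1=\mu'_1$, and we rescale so that $\mu_1=p_{11}=1$. Write
$y=z_2$, $\eta=p_{22}$, $p=p_{12}p_{21}$ and $v=y/(1-\eta y)$. Cutting a word at its letters $1$
shows that the coefficient of $z_1^{n+1}$ in $F$ is $UR^n$, where
\[
 U=(1+\mu_2p_{21}v)(1+p_{12}v),\qquad R=1+pv .
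\]
Define power series $y(u)$ and $v(u)$ by $u=yR=v(1+pv)/(1+\eta v)$. Lagrange inversion gives
\[
 f(u):=\sum_{j\ge0}u^j\,[y^j]\,UR^{N-1-j}=\frac{UR^N}{B},\qquad
 B=R+y\frac{dR}{dy}=1+2pv+p\eta v^2 .
\]
Define $y'(u)$, $v'(u)$ and $f'(u)$ from the second chain in the same way. The hypothesis gives
$f/f'=1+O(u^N)$.

The field $\C(v,v')$ has degree at most $2$ over $\C(v)$ and over $\C(v')$, so it is the function
field of a curve of genus at most $1$. At a zero or pole of $f$, the function $v$ is infinite or is
a root of $URB$. These are at most $6$ values and so at most $12$ points, and the same holds for
$f'$. Hence $d\log(f/f')$ has at most $24$ poles, all simple. If it is not zero, it has at most
$24$ zeros, counted with multiplicity. But it vanishes to order at least $N-1\ge25$ at the point
defined by our power series. So $f=f'$.

Now $(R/R')^N=U'B/(UB')$ has degree at most $8$ on the curve. So $R/R'$ is constant, and it equals
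$1$ at $u=0$. Then $y=u/R=y'$. It follows that $R=R'$, $B=B'$ and $U=U'$ as functions of $y$, which
is the first claim. If $p_{12}+p'_{12}>0$, then $U=U'$ is not constant, and its only pole is
$1/\eta=1/\eta'$.
\end{proof}

\subsection{Three or more states}

\begin{proposition}[the path weight of a face]\label{prop:path}
Consider two lazy weighted chains on $S$, with $|S|\ge3$, for which every proper face is matched. If
$G_N=G'_N$ for some $N\ge|S|+2$, then $a(S)=a'(S)$.
\end{proposition}

\begin{proof}
We use induction on $|S|$. Put $m=N-|S|\ge2$ and suppose that $\alpha=\Delta a(S)\ne0$. The starts
agree, since single states are matched. By symmetry we may assume $a(S)>0$, so every state is
accessible for the first chain.

\emph{Case 1, $\mu$ charges at least two states.} We first check that $b(T)=b'(T)$ for each proper
face $T$. We may assume that one of these numbers is positive. Add to $T$ the letters of a shortest
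positive word of the first chain that ends in $T$. The resulting face is $T$ itself or contains only
one state of $\supp\mu$, so it is proper, and hence matched. Within it the chains have the same
accessible states. These include one state of $T$, and therefore all of $T$, because one chain has
a positive cycle through $T$. Lemma~\ref{lem:cycles} gives $b(T)=b'(T)$.

So Lemma~\ref{lem:diff} applies. By~\eqref{eq:linear}, $\beta\ne0$, all $\mu_i>0$, and
$p_{ii}/\mu_i$ is constant. Rescale so that $\mu_i=p_{ii}=1$ for all $i$. For the rescaled chains
$\alpha=-m\beta\ne0$, and by~\eqref{eq:diff} the part of degree $m$ of $(F'-m)/D$ vanishes. Restrict
this series to a face $\{i,j\}$, with variables $x,y$. There $F'=F$, and $s=p_{ij}+p_{ji}$ and
$p=p_{ij}p_{ji}$ are the same for both chains. We have
\[
 D=1-x-y+(1-p)xy,\qquad\cN=x+y+(s-2)xy .
\]
The operator $\mathcal E=x\partial_x+y\partial_y$ multiplies the part of degree $m$ by $m$. So the
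part of degree $m$ of
\[
 \frac FD-\mathcal E\frac1D=\frac{\cN+\mathcal ED}{D^2}=\frac{(s-2p)\,xy}{D^2}
\]
vanishes. Its coefficient of $x^{m-1}y$ is $(m-1)(s-2p)$. Hence $s=2p$, and $P$ and $P'$ are
harmonic. For $\tau=1/m$ we have $\Delta(D-\tau\cN)=-(\beta+\tau\alpha)z^S=0$ on $S$.
By~\eqref{eq:shift}, $P+\tau J$ and $P'+\tau J$ have the same principal minors.
Proposition~\ref{prop:rigid} gives $F=F'$, which contradicts $\alpha\ne0$.

\medskip
In the remaining cases $\mu$ charges only one state, say $1$, and we rescale so that
$\mu_1=p_{11}=1$. The numbers $\nu_j=p_{1j}=a(\{1,j\})$, $j\ne1$, are the same for both chains. The
coefficient of $z_1^1$ in $F$ is $U=1+F^\nu$, where $F^\nu$ is the series of
$(P_{S\setminus\{1\}},\nu)$.

\emph{Case 2, $|S|\ge4$.} For the two chains on $S\setminus\{1\}$ with start $\nu$, all proper faces
are matched and the parts of degree $N-1$ agree. Their path weights on $S\setminus\{1\}$ differ by
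$\alpha$. This contradicts the induction hypothesis.

\emph{Case 3, $S=\{1,2,3\}$ and $p_{12}p_{13}=0$.} Say $p_{13}=0$, so that $a(S)=p_{12}p_{23}>0$. A
positive word with exactly one letter $2$ and some letter $3$ has the form $1^i\,2\,3^j\,1^k$ with
$i,j\ge1$ and $k\ge0$. So for $0\le n\le m$ the coefficient of $z_1^{n+1}z_2z_3^{m+1-n}$ in $G_N$ is
\[
 c_n=p_{12}\,p_{23}\,p_{33}^{\,m-n}(1+np_{31}).
\]
The ratio $c_1^2/(c_0c_2)=(1+p_{31})^2/(1+2p_{31})$ is strictly increasing in $p_{31}\ge0$. Thus
$c_0,c_1,c_2$ determine in turn $p_{31}$, $p_{33}$ and $p_{12}p_{23}$, and $\alpha=0$, a
contradiction.

\emph{Case 4, $S=\{1,2,3\}$ and $p_{12}p_{13}>0$.} Rescale further so that $p_{12}=p_{13}=1$. By
Lemma~\ref{lem:cycles} on $\{1,j\}$, the entries $p_{jj}$ and $\gamma_j=p_{j1}$ are the same for
both chains, for $j=2,3$. We have $\alpha=\Delta p_{23}+\Delta p_{32}$, and we put
\[
 \beta=\Delta(p_{23}p_{32}),\qquad\kappa=\gamma_3\Delta p_{23}+\gamma_2\Delta p_{32}.
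\]
Equation~\eqref{eq:linear} for the chains on $\{2,3\}$ with start $\nu$, at length $N-1=m+2$, shows
that $p_{22}=p_{33}=:\eta$ and $\beta=-\alpha\eta/m$. The coefficient of $z_1^{n+1}$ in $F$ is
$UR^n$, where $R$ is the series of the excursions from $1$. Listing the words $23$, $32$, $223$,
$232$ and $322$ gives, modulo $z_2^3$ and $z_3^2$,
\[
 \Delta U\equiv z_2z_3\bigl(\alpha+(\alpha\eta+\beta)z_2\bigr),\qquad
 \Delta R\equiv z_2z_3\bigl(\kappa+(\kappa\eta+\beta\gamma_2)z_2\bigr),
\]
and $\Delta(UR^n)\equiv R^n\Delta U+nUR^{n-1}\Delta R$. At $z_3=0$ we have $U=1+z_2+O(z_2^2)$ and
$R=1+\gamma_2z_2+O(z_2^2)$. The coefficient of $z_1^{m+1}z_2z_3$ in $\Delta G_N=0$ therefore gives
$\kappa=-\alpha/m$. That of $z_1^mz_2^2z_3$ gives
\begin{align*}
 0&=\alpha\eta+\beta+(m-1)\bigl[\alpha\gamma_2+\kappa\eta+\beta\gamma_2+\kappa(1+(m-2)\gamma_2)\bigr]\\
 &=\frac{(m-1)\alpha}m\bigl((2-\eta)\gamma_2-1\bigr).
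\end{align*}
The same holds with $\gamma_3$, so $\gamma_2=\gamma_3$. Then $\kappa=\gamma_2\alpha$ with
$\gamma_2\ge0$, which contradicts $\kappa=-\alpha/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Single states are matched, by the coefficients of $z_i^N$. A pair on which $\mu$ vanishes has
$F=F'=0$. Any other pair is matched by Lemma~\ref{lem:two-pos}, or by Lemma~\ref{lem:two-any}
together with the case of single states. For $3\le|S|\le N-2$ use induction on $|S|$.
Proposition~\ref{prop:path} shows that all path weights on $S$ agree, and Lemma~\ref{lem:cycles}
then shows that $S$ is matched.
\end{proof}

\section{The sharp thresholds}\label{sec:thresholds}

\subsection{The stationary start}

\begin{lemma}[the mean]\label{lem:mean}
Let two stationary Markov chains on $[d]$ have the same start $\pi$. If $\Delta G_{d-1}$ is
multiaffine, then it is zero.
\end{lemma}

\begin{proof}
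Write $\Delta G_{d-1}=\sum_ic_iz^{[d]\setminus\{i\}}$. Both laws have mass $1$, so $\sum_ic_i=0$.
Both give $n_j(d-1)$ the mean $(d-1)\pi_j$, so $\sum_{i\ne j}c_i=0$ for every $j$. Subtracting
gives $c_j=0$.
\end{proof}

\begin{theorem}[$d$ visits suffice]\label{thm:stat}
Let $P$ and $P'$ be irreducible transition matrices on $[d]$ with their stationary starts, and let
$P$ be lazy. If $G_N=G'_N$ for one $N\ge\max(d,6)$, then $F=F'$ and $D=D'$.
\end{theorem}

\begin{proof}
The mean of $n(N)$ is $N\pi$, so $\pi'=\pi$. The coefficients of $z_i^N$ then show that $P'$ is
lazy. By Theorem~\ref{thm:local} all faces with at most $d-2$ states are matched. So
$\Delta G_{d-1}$ is multiaffine, and it vanishes by Lemma~\ref{lem:mean}. The path weights thus
agree on all proper faces. Since $N>d-1$ and $\pi>0$, Lemma~\ref{lem:cycles} shows that these faces
are matched and that their cycle weights agree. Now apply~\eqref{eq:diff} with $S=[d]$. It gives
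$\Delta G_d=\alpha z^S$ and $\Delta D=-\beta z^S$. Both chains have $G_d(\ones)=1$ and $D(\ones)=0$,
so $\alpha=\beta=0$.
\end{proof}

\begin{proposition}[$d-1$ visits do not suffice]\label{prop:sharp}
Let $d\ge6$. There are positive transition matrices $P^+$ and $P^-$ on $[d]$ with different
principal minors whose stationary count laws agree at length $d-1$ and at all lengths up to $d-3$.
For $d\ge7$ there is also a positive pair with different principal minors whose stationary laws
agree at length $d-2$.
\end{proposition}

\begin{proof}
\emph{Step 1, the chains.} We join two circulating triangles by a path and a cut. Put $n=d-3$,
$X=[n]$ and $Y=\{d-2,d-1,d\}$, and let $\varepsilon>0$. Let $u_n=u_d=1+\varepsilon$, and $u_i=1$
for the other $i$. Define a symmetric matrix $L$ by
\[
 l_{ii}=\tfrac23,\qquad l_{j,j+1}=1+\varepsilon\quad(3\le j<n),\qquad
 l_{ij}=u_iu_j\quad(i\in X,\ j\in Y),
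\]
with the entry $1$ at all other pairs, and put $K=L-\frac13J$. At $\varepsilon=0$ the matrix
$K=\frac23J-\frac13I$ is invertible and $K^{-1}\ones>0$. Fix a small $\varepsilon>0$ for which
$x=K^{-1}\ones>0$.

Let $C_X$ be the antisymmetric matrix with the entry $\delta/(x_ix_j)$ on each arc $i\to j$ of the
cycle $1\to2\to3\to1$, and with zeros outside this triangle. Define $C_Y$ in the same way from
$d-2\to d-1\to d\to d-2$. Then $C_Xx=C_Yx=0$. For small $\delta>0$ the matrices
\[
 K^\pm=K+C_X\pm C_Y,\qquad P^\pm=K^\pm\diag x
\]
are positive, with $P^\pm\ones=\ones$ and $x^\top P^\pm=x^\top$. The stationary chains $P^\pm$ are a
common rescaling of the weighted chains $(K^\pm,\ones^\top)$, and we compare the latter.

\emph{Step 2, small faces.} Let $|S|\le d-3$. If $S$ has at most one state in $Y$, then
$K^-_S=K^+_S$. If it has at most one in $\{1,2,3\}$, then $K^-_S=(K^+_S)^\top$. Otherwise $S$ omits
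some $j$ with $4\le j\le n$. Then $S\cap[j-1]$ is a module of $K^+_S$, and flipping it and then $S$
gives $K^-_S$. So $S$ is matched in every case, and the laws agree at all lengths up to $d-3$.

\emph{Step 3, length $d-1$.} Let $|S|=d-2$. By Step 2 and Lemma~\ref{lem:cycles},
Lemma~\ref{lem:diff} applies on $S$. By~\eqref{eq:shift} and~\eqref{eq:expand}, the cycle weights of
$K^\pm+\tau J$ on $S$ differ by $\beta+\tau\alpha$, for every real $\tau$. The matrices
$K^\pm+\frac13J=L+C_X\pm C_Y$ are cut-transposes of each other along $X\cup Y$, so
Theorem~\ref{thm:cggr} gives $\beta+\alpha/3=0$. As $k_{ii}=\frac13$, this number is also the
coefficient of $z^Sz_i$ in $\Delta F$, for each $i\in S$. Hence $\Delta G_{d-1}$ is multiaffine, and
it vanishes by Lemma~\ref{lem:mean} for $P^\pm$.

\emph{Step 4, a minor that differs.} Take $S=\{2,3,\dots,n,d-1,d\}$ and $\tau=-\frac23$, so that
$K^\pm+\tau J=L-J+C_X\pm C_Y$. The nonzero off-diagonal entries of this matrix on $S$ lie along the
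path $2,3,\dots,n,d-1$ and between $d$ and the other states. So the only cycle through all of $S$
is $2,3,\dots,n,d-1,d$, in its two directions. Each direction uses one entry of $C_X$ and one of
$\pm C_Y$. The two directions thus have the same nonzero weight, and this weight changes sign with
$\pm$. Hence $\beta-2\alpha/3=3\beta\ne0$, and $\det P^+_S\ne\det P^-_S$.

\emph{Step 5, length $d-2$.} For $d\ge7$ take the pair on $d-1$ states, and split one state $i$ into
copies $i$ and $j$, chosen by a fair coin at each visit. This substitutes $(z_i+z_j)/2$ for $z_i$ in
$G_{d-2}$ and in $D$. So the laws at length $d-2$ still agree and the minors still differ.
\end{proof}

\subsection{Every start}

\begin{theorem}[$d+1$ visits suffice]\label{thm:start}
Let $P$ and $P'$ be lazy transition matrices on $[d]$ with starts $\mu$ and $\mu'$, and let $P$ be
irreducible. If $G_N=G'_N$ for one $N\ge\max(d+1,26)$, then $\mu=\mu'$, $F=F'$ and $D=D'$.
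\end{theorem}

\begin{proof}
\emph{Step 1, the start.} Put $c_i=p'_{ii}/p_{ii}$. The coefficient of $z_i^N$ gives
$\mu_i=c_i^{N-1}\mu'_i$. So the starts have the same support. As both have mass $1$, they are equal
once we know that $c$ is constant on that support.

For $i\in\supp\mu$, the weighted chain $(P'/c_i,\,c_i^{N-1}\mu')$ has the polynomial $G_N$ in degree
$N$, and its start and diagonal entry at $i$ are those of $(P,\mu)$. We call it the chain
\emph{adjusted at $i$}. Lemma~\ref{lem:two-any} for the adjusted chain on $\{i,v\}$ shows that
\begin{equation}\label{eq:neighbor}
 c_v=c_i\qquad\text{if }\mu_i>0\text{ and }p_{iv}+p'_{iv}>0 .
\end{equation}
By irreducibility it suffices to prove $c_i=c_j$ for $i,j\in\supp\mu$ that are joined by a positive
word $i=v_1,\dots,v_r,j$ of $(P,\mu)$, with distinct letters and $v_2,\dots,v_r\notin\supp\mu$. Put
$A=\{v_1,\dots,v_r\}$. On $A$ the chain adjusted at $i$ has the start $\mu_A$, and
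$|A|\le d-1\le N-2$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:cycles} it has the diagonal of
$P_A$, that is, $c=c_i$ on $A$.

If $P$ or $P'$ has a transition from $j$ into $A$, then~\eqref{eq:neighbor} at $j$ gives $c_j=c_i$.
Otherwise $A\cup\{j\}\ne[d]$, by irreducibility. On this face the words that start at $j$
contribute only to the coefficient of $z_j^N$. So we may replace both starts at $j$ by $0$ and keep
$G_N=G'_N$. The argument for $A$ then applies to $A\cup\{j\}$, and again $c_j=c_i$.

\emph{Step 2, the series.} Now $\mu=\mu'$, and all proper faces are matched by
Theorem~\ref{thm:local}. So $\Delta G_d$ is a multiple of $z_1\cdots z_d$, and it is zero because it
vanishes at $\ones$. Thus all path weights agree. Since $N>d$ and all states are accessible,
Lemma~\ref{lem:cycles} gives $F=F'$ and the equality of all cycle weights, and so $D=D'$.
\end{proof}

\begin{example}[$d$ visits do not suffice]\label{ex:bd}
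Take two lazy irreducible birth and death chains on $[d]$ that differ only in the last row, and
start both at $1$. The state $d$ is not reached before time $d$, so $X_1,\dots,X_d$ have the same
law. The principal minors $p_{dd}$ and $p'_{dd}$ differ.
\end{example}

\section{Chains with zeros on the diagonal}\label{sec:zero}

\begin{theorem}[a polynomial bound]\label{thm:zero}
Let $P$ and $P'$ be irreducible transition matrices on $[d]$ with any starts, and let $g$ be the
period of $P$. If $G_N=G'_N$ for one $N\ge24d^4$, then $D=D'$, and $G_n=G'_n$ for all
$n\equiv N\pmod g$.
\end{theorem}

We work along a coordinate line. Fix a state $v$, put $w=z_v$, and write
\[
 D(tz)=D_0(t)-wD_1(t),\qquad\cN(tz)=\cN_0(t)+w\cN_1(t),\qquad\rho=D_1/D_0 .
\]
By a Schur complement, $w\rho(t)$ is the series of the excursions from $v$, with $t$ marking the
length. So for positive $z$ the series $\rho$ is nonzero, has nonnegative coefficients and vanishes
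at $0$, and its exponents have greatest common divisor $g$. In particular $D$ involves every
variable.

For an irreducible matrix $P$ the polynomial $\det(\diag x-P)$ is irreducible over
$\C$~\cite[Lemma~5.1]{ahm}. Monomial substitutions show that $D(z)$ and $D(tz)$ are irreducible as
well. Hence $D_0$ and $D_1$ are coprime in $\C[t]$ for generic positive values of the $z_i$,
$i\ne v$. Fix values that are generic in this sense for both chains.

Then $D_0-wD_1$ has $\ell=\deg\rho\le d$ simple roots $t_1,\dots,t_\ell$, which are the algebraic
functions of $w$ that solve $\rho(t)=1/w$. For $n>d$, partial fractions give
\begin{equation}\label{eq:roots}
 G_n=\sum_{j=1}^\ell\chi(t_j)\,t_j^{-n},\qquad
 \chi=-\frac{\cN_0D_1+\cN_1D_0}{t\,(D_1\partial_tD_0-D_0\partial_tD_1)} .
\end{equation}
Here $\chi(t_j)$ is the value of $-\cN(tz)/(t\,\partial_tD(tz))$ at $t_j$. The numerator and the
denominator of $\chi$ have degree at most $2d$, and $\chi\ne0$ because $G_n\ne0$. Put
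$y_j=\chi(t_j)t_j^{-N}$, and define $t'_j$ and $y'_j$ from the second chain.

\begin{lemma}[vanishing sums]\label{lem:wronski}
Let $N\ge24d^4$. If some of the functions $y_j$ and $y'_j$ form a minimal linearly dependent family
over $\C$, then the corresponding roots have constant ratios.
\end{lemma}

\begin{proof}
We work on the compact Riemann surface of the field generated by all the roots. Let $\delta$ be the
degree of $w$ on it, and $e_{\mathfrak p}$ the multiplicity of $w$ at a point $\mathfrak p$. Let
$\Sigma$ consist of $\infty$ and the zeros of the numerator and the denominator
in~\eqref{eq:roots}, so $|\Sigma|\le4d+1$. Call $\mathfrak p$ \emph{singular} for $y_j$ if
$t_j(\mathfrak p)\in\Sigma$. By the formula of Riemann and Hurwitz, the multiplicities of
$w=D_0/D_1$ at the points of $\Sigma$ sum to at most $|\Sigma|+2\ell-2\le6d$. Each $t_j$ has degree
$\delta/\ell$. Therefore
\begin{equation}\label{eq:budget}
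 \sum_{j=1}^\ell\ \sum_{\mathfrak p\text{ singular for }y_j}e_{\mathfrak p}\le6d\delta,
\end{equation}
and the same holds for the second chain.

Consider $y_j^{(k)}/y_j$, with derivatives taken in $w$. Near a nonsingular point with finite $w$,
the function $y_j$ is holomorphic in $w$ and nonzero, so this quotient has no pole. By the Puiseux
expansions it has a pole of order at most $ke_{\mathfrak p}$ at a singular point, and no pole where
$w=\infty$.

Let $f_0,\dots,f_r$ be the family, where $r\le2d-1$, and let $s_0,\dots,s_r$ be its roots. Let
$\Lambda_i$ be the determinant of the matrix $(f_j^{(k)}/f_j)$ with $j\ne i$ and $0\le k<r$. By
minimality, the Wronskians $\Lambda_i\prod_{j\ne i}f_j$ are nonzero constant multiples of each
other. So $f_i/f_j$ is a constant multiple of $\Lambda_i/\Lambda_j$. Bounding the poles column by
column and using~\eqref{eq:budget}, we see that the poles of all the $\Lambda_i$ are bounded by one
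divisor of degree at most $(r-1)\cdot12d\delta$. Hence $\deg(f_i/f_j)\le24d(d-1)\delta$. Each
$\chi(t_j)$ and $\chi'(t'_j)$ has degree at most $2d\delta$, so
\[
 N\deg(s_i/s_j)\le24d(d-1)\delta+4d\delta<24d^2\delta .
\]
The ratio $s_i/s_j$ lies in a field of degree at most $d^2$ over $\C(w)$. If it is not constant,
its degree is therefore at least $\delta/d^2$, and $N<24d^4$.
\end{proof}

The last step below, from the Perron root to an identity of polynomials, follows the proof of the
theorem on one time in~\cite[Section~4.2]{pem}.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\emph{Step 1, the Perron class.} Every linear relation is a combination of minimal ones. So by
Lemma~\ref{lem:wronski} the identity $\sum y_j=\sum y'_j$ holds separately on each class of
proportional roots. Let $\lambda(z)$ be the Perron root of $PZ$, and near a generic $w>0$ take
$t_1=1/\lambda(z)$. A constant multiple $\zeta t_1$ is a root for the first chain exactly when
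$\rho(\zeta t)=\rho(t)$ identically, that is, when $\zeta^g=1$. By the theorem of Perron and
Frobenius these are the roots of least modulus. Their contribution to $G_N$ is $t_1^{-N}\Xi$, where
\[
 \Xi=\sum_{\zeta^g=1}\chi(\zeta t_1)\zeta^{-N}
 =\lim_{\substack{n\to\infty\\ n\equiv N\ (\mathrm{mod}\ g)}}\frac{G_n(z)}{\lambda(z)^n}>0 .
\]
The limit is positive because $\ones$ dominates a positive right eigenvector of $PZ$.

\emph{Step 2, the Perron roots agree.} Since $\Xi\ne0$, the class of $t_1$ contains a root $ct_1$ of
the second chain. Then $\rho'(ct)=\rho(t)$. The coefficients are nonnegative, so
$\rho'(|c|t)=\rho(t)$ as well. The roots of the second chain are thus the $|c|t_j$, and
$\lambda/\lambda'=|c|$ does not depend on $z_v$. By continuity this holds for all positive values of
the other variables, and $v$ is arbitrary. So $\lambda/\lambda'$ is constant, and $z=\ones$ gives
$\lambda=\lambda'$.

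\emph{Step 3, the polynomials.} The points $z/\lambda(z)$ with $z>0$ form a real hypersurface, which
is Zariski dense in the irreducible variety $D=0$. Since $D$ involves every variable, a multiaffine
polynomial that vanishes at these points is a constant multiple of $D$. This gives $D'=D$, so $P'$
has the same roots and the same period, and $\Xi'=\Xi$.

Let $\cN^\circ$ be the sum of the terms of $\cN$ with degree congruent to $N$ modulo $g$. As $D(tz)$
is a polynomial in $t^g$, the number $\Xi$ is the value of $-g\,\cN^\circ(tz)/(t\,\partial_tD(tz))$
at $t_1$. So $\Delta\cN^\circ$ vanishes at the points $z/\lambda(z)$. It has no constant term,
whereas $D(0)=1$, so it is zero. Finally $\cN^\circ/D$ is the sum of the $G_n$ with
$n\equiv N\pmod g$.
\end{proof}

The restriction to a residue class is needed. For $d\ge4$, all deterministic cycles through $[d]$
have the same counts when $d$ divides $N$, but their stationary laws at length $2$ are not all equal.

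\begin{example}[aperiodic chains that need more visits]\label{ex:wielandt}
Let $d\ge5$. Let $P$ move from $i$ to $i+1$ for $i<d$, and from $d$ to $1$ or $2$ with probability
$\frac12$ each. Its graph is that of Wielandt~\cite{wielandt}, with cycles of lengths $d-1$ and $d$.
Let $P'$ be $P$ with the names of the states $3$ and $4$ exchanged. Start both chains at $2$, or
both from $\pi$, which is constant on $\{2,\dots,d\}$. The two laws of $n(N)$ agree exactly when the
law under $P$ is symmetric in $n_3$ and $n_4$. This fails for $N=2$. Under $P$,
\[
 n_3(N)-n_4(N)=\ones\{X_N=3\}-\ones\{X_1=4\}.
\]
From the start $2$, the event $X_N=3$ requires $N-2$ to be a nonnegative integer combination of
$d-1$ and $d$. The number $d(d-1)-d-(d-1)$ is not one. So the laws agree at $N=d^2-3d+3$.

From the start $\pi$, let $N=2d-1$. A path with $n_3\ne n_4$ leaves $d$ twice, and it goes to $2$
both times or to $1$ both times. With $e_j$ the unit vectors, its counts are $2\cdot\ones-2e_1+e_j$
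or $2\cdot\ones-e_j$, where $j\in\{3,4\}$. Each of these four vectors has probability $\pi_3/4$. So
the laws agree at $N=2d-1$.
\end{example}

\section{Open questions}

For lazy chains we have not found the exact threshold when $d\le5$ from the stationary start, or
when $d\le24$ from a general start. The constant $26$ in Lemma~\ref{lem:two-any} has not been
optimized.

When zeros are allowed on the diagonal, our bounds do not meet. For aperiodic chains, does a number
of visits of order $d^2$ determine all the count laws from every start, and one of order $d$ from
the stationary start? The two chains of Example~\ref{ex:wielandt} have the same principal minors.
So it remains possible that, for large $d$, the stationary law at any one length $N\ge d$ fixes the
principal minors of every irreducible chain.

\end{document}
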